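# A short proof of the fibre bundle theorem for positive intermediate Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiser and Wraith proved that shrinking the totally geodesic fibres of a compact Riemannian submersion produces $\mathrm{Ric}_k>0$ in the same range of $k$ as for the Riemannian product of base and fibre. We give a short proof that uses no O'Neill formulas and no curvature estimates. Although the metrics degenerate, their Levi-Civita connections converge. The Jacobi operators of the limit connection are block triangular, and their eigenvalues are exactly those of the product.

## 1. Introduction

A Riemannian $n$-manifold has $\mathrm{Ric}_k>0$, where $1\le k\le n-1$, if
$$\sum_{i=1}^k K(v,e_i)>0$$
for all orthonormal vectors $v,e_1,\dots,e_k$. Here $K$ is the sectional curvature.

Let $\pi\colon(M,g)\to(B,\check g)$ be a Riemannian submersion. Write $\mathcal V=\ker\pi_*$ for the vertical bundle and $v^{\mathcal V}$ for the vertical part of a vector $v$. Multiplying the metric on $\mathcal V$ by $t>0$ gives the *canonical variation*
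$$g_t=t\,g+(1-t)\,\pi^*\check g. \tag{1}$$

We prove the main theorem of [RW].

**Theorem A** (Reiser–Wraith). *Let $M$ be compact, and let $\pi\colon(M^{p+q},g)\to(B^q,\check g)$ be a Riemannian submersion with totally geodesic fibres. Suppose that $B$ has $\mathrm{Ric}_{k_1}>0$ and that the fibres have $\mathrm{Ric}_{k_2}>0$. Then there is $\tau=\tau(M,g,\pi)>0$ such that $g_t$ has $\mathrm{Ric}_k>0$ for all $0<t<\tau$ and all $k\ge\max\{k_1+p,\,k_2+q\}$.*

### Previous work

For positive Ricci curvature the result is classical; see Poor [P], Nash [N] and [Be, Proposition 9.70]. For Riemannian products, see Domínguez-Vázquez, González-Álvaro and Mouillé [DGM, Proposition 2.2].

The only proof of Theorem A that I know of is the one in [RW]. It starts from the six Gray–O'Neill curvature equations and the scaling laws for O'Neill's tensor $A$ and its covariant derivative. From these it computes all components of the curvature of $g_t$ and expands the four blocks of the Jacobi operator in two parameters [RW, 2.1–2.5]. It ends with separate perturbation arguments for nearly horizontal vectors and for the remaining vectors.

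### What is new

Any connection on a tangent bundle, metric or not, has *Jacobi operators*
$$J_v(w)=R(w,v)v,\qquad\text{where } R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}.$$
Write $J^t$, $\check J$ and $\hat J$ for those of $g_t$, of $\check g$, and of the metrics induced by $g$ on the fibres. We replace the computations of [RW] by the following statement, which makes no assumption on curvature.

**Proposition B.** *Let $M$ be compact and let the fibres of $\pi$ be totally geodesic. Then $J^t_v$ is a polynomial in $t$ whose coefficients depend smoothly on $v\in TM$. With respect to the splitting $T_xM\cong\mathcal V_x\oplus T_{\pi(x)}B$, its value at $t=0$ has the form*
$$J^0_v=\begin{pmatrix}\hat J_{v^{\mathcal V}}&*\\[2pt]0&\check J_{\pi_*v}\end{pmatrix}.$$

The block $*$ does not affect the eigenvalues, so we never compute it. Theorem A then follows from the eigenvalue count for a product and one use of compactness.

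The contribution of this note is Proposition B and the resulting proof of Theorem A. Three ingredients are known, and we prove each where it is used:

- The limit connection in Step 1 is the adiabatic limit familiar from index theory; see [BGV, Chapter 10] and [SS, Appendix to §5].
- The product structure in Step 3 is due to Hermann [H].
- The eigenvalue criterion in Section 3 is also the starting point of Reiser and Wraith [RW, Lemma 1.2].

## 2. Proof of Proposition B

A smooth map $f\colon(P,\nabla)\to(Q,\nabla')$ is *affine* if $f_*\nabla_XY=\nabla'_X(f_*Y)$, where the right side is the covariant derivative along $f$. By the definition of curvature, an affine map satisfies $f_*R(X,Y)Z=R'(f_*X,f_*Y)f_*Z$. Hence
$$f_*\circ J_v=J'_{f_*v}\circ f_*. \tag{2}$$
Each diagonal block of $J^0_v$ will come from one application of (2).

**Step 1: the connections converge.** Let $\nabla$, $\check\nabla$ and $\nabla^t$ be the Levi-Civita connections of $g$, $\check g$ and $g_t$. A tangent vector of $M$ is specified by its vertical part and its image under $\pi_*$. So we can define a connection $\nabla^0$ on $M$ by
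$$(\nabla^0_XY)^{\mathcal V}=(\nabla_XY)^{\mathcal V},\qquad \pi_*\nabla^0_XY=\check\nabla_X(\pi_*Y). \tag{3}$$
We claim that
$$\nabla^t=t\,\nabla+(1-t)\,\nabla^0. \tag{4}$$

It suffices to check this on projectable vector fields, that is, fields $\pi$-related to vector fields on $B$. Let $X,Y,Z$ be projectable. The right side of Koszul's formula is linear in the metric, and $\pi_*$ preserves brackets of projectable fields. So (1) gives
$$g_t(\nabla^t_XY,Z)=t\,g(\nabla_XY,Z)+(1-t)\,\check g\big(\check\nabla_X(\pi_*Y),\pi_*Z\big).$$
Taking $Z$ vertical, and then horizontal, we obtain
$$(\nabla^t_XY)^{\mathcal V}=(\nabla_XY)^{\mathcal V},\qquad \pi_*\nabla^t_XY=t\,\pi_*\nabla_XY+(1-t)\,\check\nabla_X(\pi_*Y).$$
This is (4).

It follows that the curvature tensor of $\nabla^t$, as a tensor of type $(1,3)$, is a polynomial in $t$. Its value at $t=0$ is the curvature tensor of $\nabla^0$. This proves the first assertion of the proposition, and shows that $J^0$ is the Jacobi operator of $\nabla^0$.

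**Step 2: the bottom row.** The second equation in (3) says that $\pi\colon(M,\nabla^0)\to(B,\check\nabla)$ is affine. By (2),
$$\pi_*\circ J^0_v=\check J_{\pi_*v}\circ\pi_*.$$
This gives the bottom row of the matrix.

**Step 3: the vertical block.** Fix $v\in T_xM$, and let $F$ be the fibre through $x$. Choose a short embedded unit-speed geodesic $\gamma\colon I=(-\varepsilon,\varepsilon)\to B$ with $\gamma(0)=\pi(x)$ and $\pi_*v\in\mathbb R\gamma'(0)$. Give the submanifold
$$N=\pi^{-1}(\gamma(I))$$
the metric induced by $g$, with Levi-Civita connection $\nabla^N$. The space $T_xN$ contains both $v$ and $\mathcal V_x$.

The horizontal lift $H$ of $\gamma'$ is a unit vector field on $N$, orthogonal to the fibres. Its flow carries fibres to fibres. It does so isometrically, because for every vertical field $U$,
$$(\mathcal L_Hg)(U,U)=2g(\nabla_UH,U)=-2g(H,\nabla_UU)=0.$$
The last equality holds because the fibres are totally geodesic. Thus the flow identifies $N$ with the Riemannian product $I\times F$, and $\pi|_N$ with the map $(s,y)\mapsto\gamma(s)$.

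For vector fields $X,Y$ on $N$, the vector $\nabla^N_XY$ satisfies both equations (3) that define $\nabla^0_XY$:

- The first holds because $\nabla_XY-\nabla^N_XY$ is normal to $N$, and hence horizontal.
- The second holds because $\pi|_N$ is affine, being the projection of a Riemannian product onto $I$ followed by a geodesic.

So the inclusion $(N,\nabla^N)\to(M,\nabla^0)$ is affine. By (2), the restriction of $J^0_v$ to $T_xN$ is the Jacobi operator of the product $I\times F$ at $v$. On $\mathcal V_x=T_xF$, that operator is $\hat J_{v^{\mathcal V}}$. ∎

## 3. Proof of Theorem A

Call a finite list of real numbers *$m$-positive* if any $m$ of its entries have positive sum. By averaging, such a list is also $m'$-positive for every $m'\ge m$. The *spectrum* of an operator is its list of eigenvalues, with algebraic multiplicity.

**Lemma.** *A Riemannian manifold has $\mathrm{Ric}_k>0$ if and only if the spectrum of $J_v$ is $(k+1)$-positive for every $v\ne0$.*

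*Proof.* Since $J_{cv}=c^2J_v$, it suffices to consider unit vectors $v$. The operator $J_v$ is self-adjoint and $J_v(v)=0$. So its spectrum consists of $0$ and the list $L$ of its eigenvalues on $v^\perp$.

By Ky Fan's minimum principle [F], the minimum of
$$\sum_{i=1}^k\langle J_ve_i,e_i\rangle=\sum_{i=1}^kK(v,e_i)$$
over orthonormal $e_1,\dots,e_k\in v^\perp$ is the sum of the $k$ smallest entries of $L$. Thus $\mathrm{Ric}_k>0$ says that $L$ is $k$-positive for every $v$. The list $(0,L)$ is $(k+1)$-positive exactly when $L$ is both $k$-positive and $(k+1)$-positive, that is, when $L$ is $k$-positive. ∎

*Proof of Theorem A.* By averaging, it suffices to treat $k=\max\{k_1+p,\,k_2+q\}$. Let $S$ be the unit sphere bundle of the fixed metric $g$.

For $(t,v)\in[0,1]\times S$, the spectrum of $J^t_v$ is real. This holds by $g_t$-self-adjointness when $t>0$, and by Proposition B when $t=0$. Let $\sigma(t,v)$ be the sum of the $k+1$ smallest eigenvalues. The roots of a monic polynomial depend continuously on its coefficients, so Proposition B shows that $\sigma$ is continuous on $[0,1]\times S$.

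The spectrum of $J^0_v$ consists of the $q$ eigenvalues of $\check J_{\pi_*v}$ and the $p$ eigenvalues of $\hat J_{v^{\mathcal V}}$. Any $k+1$ of its entries therefore include

- at least $k+1-p\ge k_1+1$ eigenvalues of $\check J_{\pi_*v}$, and
- at least $k+1-q\ge k_2+1$ eigenvalues of $\hat J_{v^{\mathcal V}}$.

By the Lemma, each of these two groups has positive sum if the corresponding vector, $\pi_*v$ or $v^{\mathcal V}$, is nonzero. If that vector is zero, so is the sum. The two vectors do not both vanish, so $\sigma(0,v)>0$.

Since $S$ is compact, there is $\tau>0$ with $\sigma>0$ on $[0,\tau)\times S$. Every nonzero tangent vector is $cv$ for some $c>0$ and $v\in S$, and $J^t_{cv}=c^2J^t_v$. By the Lemma, $g_t$ has $\mathrm{Ric}_k>0$ for $0<t<\tau$. ∎

## 4. Remarks

**1. Why no case distinction is needed.** In [RW], the Jacobi operator is evaluated at $g_t$-unit vectors $\lambda U/\sqrt t+\mu X$, with $U$ vertical and $X$ horizontal. Its vertical block then carries the factor $\lambda^2/t$, which has no limit as $(\lambda,t)\to(0,0)$. This leads to the two cases and makes uniformity in $t$ near $\lambda=0$ delicate. The criterion in the Lemma involves only the connection and is unchanged by rescaling $v$. We may therefore normalise with $g$ instead of $g_t$, and the singular factor never appears.

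**2. Fibre bundles.** Let $M\to B$ be associated to a principal $G$-bundle with connection, where the Lie group $G$ acts isometrically on the fibre $(F,\hat g)$. By Vilms [V] (see [Be, Theorem 9.59]), any metric on $B$ lifts to a submersion metric on $M$ with the induced horizontal distribution and with totally geodesic fibres isometric to $(F,\hat g)$. For compact $B$ and $F$, applying Theorem A to this metric gives Corollaries B and 3.1 of [RW]. This is the form in which the theorem enters the surgery and moduli space results of that paper, which we do not reprove.

**3. Other curvature conditions.** The proof applies to any open, scale-invariant condition on Jacobi spectra. Let $C\subset\mathbb R^{p+q}$ be an open cone. Suppose that, for each fibre $F$, it contains the ordered Jacobi spectrum of every nonzero tangent vector of $B\times F$. By Proposition B, the ordered spectrum of $J^t_v$ is continuous on $[0,1]\times S$ and lies in $C$ when $t=0$. By compactness and scaling, it lies in $C$ for all sufficiently small $t>0$ and all $v\neq0$.

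**4. Boundary.** As in [RW], manifolds above have no boundary. However, Section 2 is local: in Step 3 one may replace $F$ by a neighbourhood of $x$ in $F$ and shorten $I$. If $M$ has boundary, Proposition B therefore holds at interior points, and by continuity everywhere. Section 3 is unchanged.
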